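\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\cl}{cl}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title[Matroids with minimum cocircuit size four]{A Short Proof of the Mizell--Oxley Theorem on Matroids with Minimum Cocircuit Size Four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2025, Mizell and Oxley showed that there are just nine minor-minimal simple matroids having no cocircuit of size less than four. Their proof reduces the problem to ternary matroids and then carries out a long case analysis. This paper gives a short, direct proof that needs no reduction to representable matroids. Beyond elementary matroid theory, its only tool is Tutte's Linking Theorem.
\end{abstract}

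\maketitle

\section{Introduction}

This paper gives a short proof of a matroid theorem that was prompted by the following result of Halin and Jung \cite{HJ} (see also \cite[Corollary A.4]{FW}).

\begin{theorem}
A simple graph having neither $K_5$ nor $K_{2,2,2}$ as a minor has a vertex of degree at most three.
\end{theorem}

The matroid theorem involves a few special matroids. Both $P_7$ and $O_7$ are simple, of rank three, and have seven elements. The lines of $P_7$ with more than two points are $\{t,a_i,b_i\}$ for $i=1,2,3$, together with $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$. Those of $O_7$ are
\[
\{x_1,x_2,x_3,x_4\},\quad \{p,u,x_1\},\quad \{p,v,x_4\},\quad \{u,v,x_2\}.
\]
The $2$-sum of two copies of $O_7$, each with basepoint $p$, is $H_{12}$. Finally, $Q_9$ is the matroid on $\{1,2,\dots,9\}$ represented over $GF(3)$ by
\[
\begin{pmatrix}
1&0&0&0&1&1&0&1&1\\
0&1&0&0&1&0&1&1&1\\
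0&0&1&0&0&1&0&-1&1\\
0&0&0&1&0&0&1&1&-1
\end{pmatrix}.
\]
The result that we prove is due to Mizell and Oxley \cite[Theorem 1.2]{MO}.

\begin{theorem}\label{main}
If a non-empty simple matroid has no cocircuit with fewer than four elements, then it has a minor isomorphic to one of
\[
U_{2,5},\ F_7,\ F_7^-,\ P_7,\ M^*(K_{3,3}),\ Q_9,\ M(K_5),\ M(K_{2,2,2}),\ H_{12}.
\]
\end{theorem}

The binary case was first obtained by Mills and Turner, whose argument is reproduced in \cite[Section 2]{MO}. For the general case, Mizell and Oxley pass to ternary matroids by means of the Splitter Theorem and the excluded-minor characterization of ternary matroids. They settle the ternary case by a long analysis that uses Bixby's Lemma, builds several matrix representations, and identifies an infinite family of matroids. None of these ingredients is needed here.

Our proof does take several ideas from \cite{MO}. We also study the triangles and $4$-cocircuits of a minimal counterexample, and we also use linking to bring a triangle into the span of a $3$-separating set. Lemma~\ref{basic} and its proof come from that paper. Lemmas~\ref{twosep}, \ref{line}, \ref{graphic}(i), and \ref{indep}--\ref{three} have counterparts in \cite[Lemmas 2.5 and 3.2--3.8]{MO}, and the minor taken in Lemma~\ref{path} is a local form of the reduction in \cite[Lemma 3.13]{MO}. No result of \cite{MO} is assumed.

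The saving has three main sources. One lemma on $3$-separations, Lemma~\ref{threesep}, covers all of the configurations that arise. Because it does not require $3$-connectivity, $H_{12}$ can be dealt with by looking only at $4$-point lines. Next, many configurations are ruled out by finding three suitably placed triangles in a minor, without having to decide which minor this is. Finally, $M(K_5)$ and $M(K_{2,2,2})$ come from a single argument, in which they are recognized from their cocircuits using an observation of Seymour \cite{Sey}.

\section{Preliminaries}

Our terminology is that of \cite{Ox}. We make constant use of \emph{orthogonality}, the fact that a circuit and a cocircuit never have exactly one common element. We also use \emph{elimination}: if $C$ and $D$ are distinct cocircuits and $e$ is any element, then $(C\cup D)-e$ contains a cocircuit. For a matroid $N$, let $\lambda_N(X)=r(X)+r^*(X)-|X|$. For disjoint sets $X$ and $Y$, let $\kappa_N(X,Y)$ be the least value of $\lambda_N(S)$ with $X\subseteq S\subseteq E(N)-Y$. The next result is Tutte's Linking Theorem \cite{Tut} (see also \cite[Section 8.5]{Ox}).

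\begin{theorem}\label{tutte}
If $X$ and $Y$ are disjoint sets in a matroid $N$, then some minor $N'$ of $N$ with ground set $X\cup Y$ has $\lambda_{N'}(X)=\kappa_N(X,Y)$.
\end{theorem}

The following observation is due to Seymour \cite{Sey}.

\begin{lemma}\label{stars}
Let $G$ be a simple connected graph, and let $N$ be a matroid on $E(G)$ of rank $|V(G)|-1$. If the edges at each vertex of $G$ form a cocircuit of $N$, then $N=M(G)$.
\end{lemma}

\begin{proof}
By orthogonality, the subgraph formed by a circuit of $N$ has no vertex of degree one. Thus forests are independent in $N$. Each cycle of $G$ is the only cycle in some set of $|V(G)|$ edges. That set contains a circuit of $N$, which must be the cycle.
\end{proof}

Let $\mathcal M_4$ be the class of matroids that satisfy the hypothesis of Theorem~\ref{main}. A non-empty set is \emph{bicyclic} if it is both a union of circuits and a union of cocircuits. By orthogonality, no circuit meets a bicyclic set in exactly one element.

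\begin{lemma}\label{link}
Let $X$ and $Y$ be disjoint sets in a simple matroid $N$, where $X$ is bicyclic, $Y$ is a union of circuits, and $\lambda_N(X)=\lambda_N(Y)=\kappa_N(X,Y)$. If neither $X$ nor $Y$ contains a cocircuit of size less than four, then $N$ has a minor in $\mathcal M_4$ with ground set $X\cup Y$.
\end{lemma}

\begin{proof}
Take $N'$ as in Theorem~\ref{tutte}, and let $Z\in\{X,Y\}$. Passing to a minor increases neither $r(Z)$ nor $r^*(Z)$. Since $\lambda_{N'}(Z)=\lambda_N(Z)$, both are unchanged. Hence $Z$ contains the same circuits and the same cocircuits in $N'$ as in $N$. By orthogonality, a circuit of $N'$ meeting both $X$ and $Y$ has at least two elements in $X$, and a cocircuit of $N'$ meeting both has at least two elements in each. Thus $N'\in\mathcal M_4$.
\end{proof}

For the rest of the paper, we assume that Theorem~\ref{main} fails. We fix a minor-minimal member $M$ of $\mathcal M_4$ that is isomorphic to none of the nine listed matroids, and we write $E$ for $E(M)$ and $\lambda$ for $\lambda_M$. Then $M$ is connected and, since $U_{2,5}\in\mathcal M_4$, it has no $U_{2,5}$-minor. Minimality will often be used in the following form. If $M/Z\backslash Z'$ is a non-empty simple proper minor, then $M$ has a cocircuit $D$ with
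\begin{equation}\label{min}
D\cap Z=\emptyset\quad\text{and}\quad |D-Z'|\le 3.
\end{equation}
Such a cocircuit must meet $Z'$. In particular, no non-empty proper contraction of $M$ is simple. We call an element of $M$ \emph{private} if it lies in exactly one triangle.

\begin{lemma}\label{basic}
The following hold in $M$.
\begin{enumerate}
\item Each element lies in a triangle and in a $4$-cocircuit.
\item If $z$ is a private element of a triangle $T$, then some $4$-cocircuit meets $T$ in $T-z$.
\item Distinct $4$-cocircuits have at most two common elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $M/e$ is not simple, and apply \eqref{min} to $M\backslash e$. For (ii), apply \eqref{min} to $M/z\backslash x$ with $x\in T-z$, and use orthogonality. If two $4$-cocircuits had exactly three common elements, then the restriction of $M^*$ to their union would be $U_{3,5}$, so $M$ would have a $U_{2,5}$-minor.
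\end{proof}

\begin{lemma}\label{eight}
$|E|\ge 8$.
\end{lemma}

\begin{proof}
As $M$ has no $U_{2,5}$-minor, $r(M)\ge3$. A hyperplane containing a triangle has at least $r(M)$ elements, so $|E|\ge r(M)+4$. Suppose that $|E|\le7$. Then $|E|=7$ and $r(M)=3$, and each line has at most three points. Each point is on at most four lines, so it is on zero or two $2$-point lines. The $2$-point lines are therefore the edges of a collection of disjoint cycles. There are $21-3n$ of these edges, where $n$ is the number of triangles. Thus either every cycle has length three, or there is one cycle and it has length six.

In the first case, the cycles and the triangles together cover each pair of elements exactly once, so they are the lines of a Fano plane. Any two such lines meet, so there is at most one cycle, and $M$ is $F_7$ or $F_7^-$. In the second case, $n=5$. Three triangles contain the point that is off the cycle, and the other two must consist of alternate vertices of the cycle. Then $M\cong P_7$. Each outcome is a contradiction.
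\end{proof}

A \emph{trio} is a matroid whose ground set is the union of three triangles, any two of which span it, such that either the rank is four, or the rank is three and the three triangles have a common element.

\begin{lemma}\label{trio}
No minor of $M$ is a trio.
\end{lemma}

\begin{proof}
Let $N$ be such a minor, with triangles $L_1,L_2,L_3$. Any two of these form a direct sum or a parallel connection, so $N$ is simple. A cocircuit meets every spanning set, so it meets at least two of the $L_i$; it meets all three if it contains a common element. By orthogonality, it has at least four elements. Hence $N=M$. By Lemma~\ref{eight}, $r(M)=4$, so $L_1,L_2,L_3$ partition $E$.

Below, $\{i,j,k\}=\{1,2,3\}$. Form a graph $\Gamma$ on $E$ by joining $a\in L_i$ to $b\in L_j$ when $L_k\cup\{a,b\}$ is a plane. A plane containing $L_k$ has at most one element in each of $L_i$ and $L_j$, and every plane with more than three elements contains one of $L_1,L_2,L_3$. Thus $\Gamma$ and the partition determine all such planes, and so determine $M$.

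An element $a$ of $L_i$ has at most one neighbor in each of $L_j$ and $L_k$. Suppose that it has no neighbors. Then $L_j$ and $L_k$ are lines of $M/a$. Deleting one element of $L_i-a$ from $M/a$ leaves a simple $7$-element matroid of rank three with no $4$-point line. This matroid is in $\mathcal M_4$, a contradiction. If $a$ has two neighbors $b$ and $c$, then $\{a,b,c\}$ is the intersection of two planes. Hence it is a triangle, and so $b$ and $c$ are adjacent.

Thus each component of $\Gamma$ is an edge or a $3$-cycle. As $|E|=9$, either there are three $3$-cycles, or there is one $3$-cycle along with one further edge between each two of $L_1,L_2,L_3$. Up to isomorphism, this leaves just two possibilities for $M$. The first is realized by $M^*(K_{3,3})$, where the $L_i$ are the vertex stars of one color class. The second is realized by $Q_9$, where the $L_i$ are $\{1,3,6\}$, $\{2,4,7\}$, $\{5,8,9\}$, and the components of $\Gamma$ are $\{1,2,5\}$, $\{3,4\}$, $\{6,9\}$, $\{7,8\}$. Both contradict the choice of $M$.
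\end{proof}

We recall some basic facts about $2$-sums \cite[Sections 7.1 and 8.3]{Ox}. If $(A,B)$ is a $2$-separation of $M$, then $M=M_A\oplus_2M_B$, where $M_A$ has ground set $A\cup p$ and is isomorphic to a proper minor of $M$. Moreover, $M_A\backslash p=M\backslash B$ and $M_A/p=M/B$. Thus a subset of $A$ contains the same circuits and cocircuits, and has the same connectivity, in $M_A$ as in $M$.

\begin{lemma}\label{twosep}
Let $(A,B)$ be a $2$-separation of $M$. Then
\begin{enumerate}
\item $A$ is minimal subject to $|A|\ge2$ and $\lambda(A)\le1$;
\item every triangle of $M$ is contained in $A$ or in $B$; and
\item $M_A$ is simple and $3$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $A'\subseteq A$ minimal subject to $|A'|\ge2$ and $\lambda(A')\le1$. Every $2$-element set has connectivity two, so $|A'|\ge3$. Hence $\lambda(A'-a)>\lambda(A')$ for each $a$ in $A'$. This means that removing $a$ lowers neither $r(A')$ nor $r^*(A')$, so $A'$ is bicyclic. Choose $B'\subseteq B$ in the same way. As $M$ is connected, $\lambda(A')=\lambda(B')=\kappa_M(A',B')=1$. By Lemma~\ref{link}, $E=A'\cup B'$. Thus (i) holds, and $A$ and $B$ are bicyclic, which gives (ii). In a $1$- or $2$-separation of $M_A$, the side avoiding $p$ would contradict either the connectivity of $M$ or (i). Since $|E(M_A)|\ge4$, part (iii) follows.
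\end{proof}

The next lemma is our main tool.

\begin{lemma}\label{threesep}
Let $X$ be a bicyclic set in $M$ with $\lambda(X)\le2$. Suppose that every $2$-element subset of $X$ is disjoint from some $2$-cocircuit of $M|X$. Then $E-X$ is a triangle, and $X$ spans $M$.
\end{lemma}

\begin{proof}
If $X\subseteq A$ for some $2$-separation $(A,B)$ of $M$, let $N=M_A$, with basepoint $p$. Otherwise, let $N=M$ and take any $p$ in $E-X$; this set is non-empty as $M$ has no $2$-cocircuit. In both cases, $N$ is simple, and $N/p$ is a proper contraction of $M$ and so is not simple. Thus $p$ is in a triangle of $N$. By Lemmas~\ref{basic}(i) and \ref{twosep}(ii), so is every other element of $N$.

Suppose that every triangle of $N$ meets $X$. Then each has at least two elements in $X$, so $X$ spans $N$. Hence $E(N)-X$ has rank $\lambda(X)\le 2$. As it contains no triangle, it has at most two elements. Take a triangle $\{p,x,x'\}$ and a $2$-cocircuit $S$ of $M|X$ that avoids $\{x,x'\}$. The hyperplane $\cl_N(X-S)$ contains $p$ and omits at most three elements. Its complement is a cocircuit of $N/p$, and hence of $M$, a contradiction.

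Thus $N$ has a triangle $Y$ disjoint from $X$. By the choice of $N$, no $2$-separation of $N$ has $X$ contained in one side. Hence $\kappa_N(X,Y)=\lambda_N(X)=\lambda_N(Y)=2$. In particular, $Y$ is coindependent. By Lemma~\ref{link}, $N=M$ and $E=X\cup Y$. Since $\lambda(X)=r(Y)$, the set $X$ is spanning.
\end{proof}

\section{Structural Lemmas}

Here is the plan of the argument. Lemmas~\ref{line} and \ref{rest} confine the $4$-point lines of $M$ to copies of $O_7$ attached by $2$-sums, and leave a non-empty set $R$ in which to work. Lemma~\ref{graphic} disposes of the configurations that give $M(K_5)$ and $M(K_{2,2,2})$. Lemmas~\ref{indep}--\ref{full} restrict the ways in which triangles in $R$ meet $4$-cocircuits. Lemmas~\ref{path} and \ref{private} then show that all elements of $R$ are private. In Section~\ref{final}, contracting a triangle gives the final contradiction.

A \emph{leaf} is a side $X$ of a $2$-separation of $M$ for which $M_X$ is a copy of $O_7$ whose basepoint is the element $p$ named in the introduction.

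\begin{lemma}\label{line}
Every $4$-point line of $M$ is contained in a leaf.
\end{lemma}

\begin{proof}
Let $L=\{x_1,x_2,x_3,x_4\}$ be a line. By orthogonality, a cocircuit that meets a $4$-point line contains at least three of its points. If $L$ is a cocircuit, then $\lambda(L)=1$, and Lemmas~\ref{eight} and \ref{twosep} give the contradiction that $M_L\cong U_{2,5}$. Thus, by Lemma~\ref{basic}, we may assume that $C=\{x_1,x_2,x_3,u\}$ and $C'=\{x_2,x_3,x_4,v\}$ are cocircuits for distinct elements $u$ and $v$ outside $L$. Let $X=L\cup\{u,v\}$.

Suppose that $r(X)=4$. A triangle containing $u$ meets $L$, by orthogonality with $C$. It does so in just one element and, as $r(X)=4$, it avoids $v$. By orthogonality with $C'$, that element is $x_1$. The line through $u$ and $x_1$ meets $C$ in only two elements, so it has just three points. Thus $u$ is private, with triangle $\{u,x_1,u'\}$, say. Symmetrically, there is a triangle $\{v,x_4,v'\}$. By Lemma~\ref{basic}(ii), some $4$-cocircuit consists of $u'$ and three elements of $L$. By Lemma~\ref{basic}(iii), it contains $x_4$. Orthogonality now gives $u'\in\{v,v'\}$, so $r(X)=3$, a contradiction.

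Hence $r(X)=3$, and $\lambda(X)\le3+4-6=1$. By Lemmas~\ref{eight} and \ref{twosep}, $X$ is a side of a $2$-separation, and $M_X$ is simple of rank three. In $M_X$, the complements of $C'$ and $C$ are lines $\{p,u,x_1\}$ and $\{p,v,x_4\}$. Since $u$ is on at most four lines, the line through $u$ and $v$ meets $L$, necessarily in $x_2$ or $x_3$. Thus $X$ is a leaf.
\end{proof}

Let $R$ be the set of elements of $M$ that lie in no leaf.

\begin{lemma}\label{rest}
The set $R$ is non-empty. Every triangle that meets $R$ is contained in $R$ and is a flat.
\end{lemma}

\begin{proof}
The second assertion follows from Lemmas~\ref{twosep}(ii) and \ref{line}. Suppose that $R$ is empty. Take a leaf $X$ and a leaf $X'$ that meets $E-X$. Since $X'$ is the union of a $4$-point line and a triangle meeting that line, Lemma~\ref{twosep}(ii) gives $X'\subseteq E-X$. By Lemma~\ref{twosep}(i), $X'=E-X$. Then $M\cong H_{12}$, a contradiction.
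\end{proof}

\begin{lemma}\label{graphic}
Let $L_i=\{t_i,a_i,b_i\}$ be a triangle of $M$ for $i=1,2,3$, where subscripts are read modulo three. Then neither of the following holds.
\begin{enumerate}
\item $t_1=t_2=t_3$, and both $\{t_1,a_1,a_2,a_3\}$ and $\{t_1,b_1,b_2,b_3\}$ are independent $4$-cocircuits.
\item $\{t_1,t_2,t_3\}$ is a triangle, and $\{t_i,b_i,t_{i+1},a_{i+1}\}$ is an independent $4$-cocircuit for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose otherwise. Let $k=3$ in case (i) and $k=4$ in case (ii), and let $X=L_1\cup L_2\cup L_3$. The union of any two of the $L_i$ has rank $k$ and spans $\{t_1,t_2,t_3\}$. As $M|X$ is not a trio, $r(X)=k+1$. Hence the three disjoint pairs $\{a_i,b_i\}$ are cocircuits of $M|X$. The $k-1$ given cocircuits cover $X$, and each has an element lying in none of the others. Thus $X$ is bicyclic, and $\lambda(X)\le(k+1)-(k-1)=2$. By Lemma~\ref{threesep}, $E-X$ is a triangle $Y$, and $r(M)=k+1$.

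Let $D_i$ be the cocircuit $E-\cl(L_{i+1}\cup L_{i+2})$. It meets $X$ in $\{a_i,b_i\}$, so it omits at most one element of $Y$. If an element $g$ of $Y$ were in all three $D_i$, then $(M/g)|X$ would be a trio. We can therefore write $Y=\{g_1,g_2,g_3\}$ so that $D_i=\{a_i,b_i\}\cup(Y-g_i)$.

The $D_i$ and the given cocircuits form a family of $k+2$ cocircuits of size four. Each element of $E$ is in exactly two of them, and no two of them share more than one element. Hence they are the vertex stars of a simple $4$-regular graph on $k+2$ vertices, which must be $K_5$ or $K_{2,2,2}$. By Lemma~\ref{stars}, $M$ is the cycle matroid of this graph, a contradiction.
\end{proof}

\begin{lemma}\label{indep}
Every $4$-cocircuit that meets $R$ is independent.
\end{lemma}

\begin{proof}
No $4$-cocircuit is a circuit, since Lemma~\ref{threesep} would then give $|E|=7$. Suppose that a $4$-cocircuit $C=\{x_1,x_2,x_3,u\}$ meets $R$, and that $T=\{x_1,x_2,x_3\}$ is a triangle. A triangle containing $u$ meets $T$, so $C\subseteq R$ and $T$ is a flat. Hence every triangle other than $T$ that meets $C$ has the form $\{u,x_i,y_i\}$ with $y_i\notin C$. Such a triangle exists for some $i$ but, by Lemma~\ref{trio}, not for all $i$. Thus we may assume that $\{u,x_3,y_3\}$ is a triangle and that $x_1$ is private.

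By Lemma~\ref{basic}(ii) and (iii), some $4$-cocircuit $C_1$ meets $C$ in $\{x_2,x_3\}$. By orthogonality, $C_1=\{x_2,x_3,y_3,w_1\}$ for some $w_1$. If $x_2$ is not private, then $w_1=y_2$, so $C_1$ is a circuit, a contradiction. Thus $x_2$ is private and, symmetrically, there is a $4$-cocircuit $C_2=\{x_1,x_3,y_3,w_2\}$ with $w_2\notin C$. By Lemma~\ref{basic}(iii), $w_1\ne w_2$.

Now contract all elements outside the $7$-element set $C\cup C_1\cup C_2$. The sets $C,C_1,C_2$ are still cocircuits, and each pair of remaining elements meets one of them in exactly one element. By orthogonality, this proper contraction of $M$ is simple, a contradiction.
\end{proof}

Consequently, a $4$-cocircuit $C$ that meets $R$ meets each triangle in zero or two elements. Two triangles are \emph{opposite for $C$} if they meet $C$ in disjoint pairs.

\begin{lemma}\label{opp}
Let $T$ and $U$ be opposite triangles for a $4$-cocircuit $C$ that meets $R$. Then $T$ and $U$ are disjoint, and no other $4$-cocircuit meets both.
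\end{lemma}

\begin{proof}
Let $X=T\cup U$. As $C$ is independent, $r(X)=4$, so $M|X$ is the direct sum of the two triangles. If another $4$-cocircuit $C'$ meets both, then $C\cup C'=X$ by orthogonality and Lemma~\ref{basic}(iii). Thus $X$ is bicyclic, and $\lambda(X)\le4+4-6=2$. By Lemma~\ref{threesep}, $r(M)=4$ and $E$ is the union of three disjoint triangles. Any two of these span, since the third contains no cocircuit. This contradicts Lemma~\ref{trio}.
\end{proof}

\begin{lemma}\label{three}
Each element of $R$ is in at most two triangles.
\end{lemma}

\begin{proof}
Suppose that $t\in R$ is in distinct triangles $\{t,a_i,b_i\}$ for $i=1,2,3$. A $4$-cocircuit containing $t$ has exactly one further element from each of them. Let $C=\{t,a_1,a_2,a_3\}$ be one such cocircuit. We claim that it is the only one. By Lemmas~\ref{basic}(iii) and \ref{graphic}(i), any other contains exactly two of the $b_i$, so we may take it to be $\{t,a_1,b_2,b_3\}$. Eliminating $t$ and using orthogonality with $\{t,a_1,b_1\}$, we find that $\{a_2,b_2,a_3,b_3\}$ is a cocircuit. This set has rank three, contrary to Lemma~\ref{indep}. The claim follows.

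By the claim and Lemma~\ref{basic}(ii), no $a_i$ is private. By orthogonality, each $a_i$ is then in a triangle with some other $a_j$. So we may assume that $a_1$ is in a triangle with $a_2$ and in a triangle with $a_3$. Then $a_1$ is in three triangles and, by the claim applied to $a_1$, the only $4$-cocircuit containing $a_1$ is $C$. But $b_1$ is in a $4$-cocircuit, and this must contain $t$ or $a_1$, a contradiction.
\end{proof}

An element of $R$ that lies in two triangles will be called \emph{shared}. For a $4$-cocircuit $C$ containing a shared element, let $G(C)$ be the graph on $C$ in which two elements are adjacent when they lie in a common triangle. This graph has a vertex of degree two and has no isolated vertex, so it is connected. Hence $C\subseteq R$, and the degree of each vertex is the number of triangles containing it. By Lemma~\ref{three}, \emph{$G(C)$ is a path or a $4$-cycle}.

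\begin{lemma}\label{full}
If all elements of a triangle $T$ are shared, then some $2$-element subset of $T$ lies in no $4$-cocircuit.
\end{lemma}

\begin{proof}
Let $T=\{t_1,t_2,t_3\}$, with subscripts read modulo three, and let $L_i$ be the second triangle containing $t_i$. Suppose that each $\{t_i,t_{i+1}\}$ lies in a $4$-cocircuit $C_i$. As $G(C_i)$ has no $3$-cycle, $L_i$ and $L_{i+1}$ are opposite for $C_i$. By Lemma~\ref{opp}, no other $4$-cocircuit contains $\{t_i,t_{i+1}\}$. Thus the only $4$-cocircuits containing $t_i$ are $C_{i-1}$ and $C_i$.

By Lemma~\ref{graphic}(ii), for some $i$, these two cocircuits meet $L_i$ in the same pair $\{t_i,x\}$. Then no $4$-cocircuit contains $L_i-x$. By Lemma~\ref{basic}(ii), $x$ is in a second triangle $V$. As $G(C_i)$ has no $3$-cycle, $T$ and $V$ are opposite for $C_i$. But $C_{i-1}$ meets both, contrary to Lemma~\ref{opp}.
\end{proof}

\begin{lemma}\label{path}
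If a $4$-cocircuit $C$ contains a shared element, then $G(C)$ is a $4$-cycle, so all elements of $C$ are shared.
\end{lemma}

\begin{proof}
Suppose that $G(C)$ is a path $z_1,y_2,y_3,z_3$, so that $z_1$ and $z_3$ are private. Let $T_i=\{y_i,z_i,y_{i+1}\}$, for $i=1,2,3$, be the triangles that give its edges. By Lemma~\ref{basic}(ii), some $4$-cocircuit $C^+$ meets $T_3$ in $\{y_3,y_4\}$. As $T_1$ and $T_3$ are opposite for $C$, they are disjoint and $C^+$ avoids $T_1$. Hence $z_2\in C^+$. Symmetrically, some $4$-cocircuit $C^-$ contains $\{y_1,y_2,z_2\}$ and avoids $T_3$. Write
\[
C^-=\{z_0,y_1,y_2,z_2\},\quad C=\{z_1,y_2,y_3,z_3\},\quad C^+=\{z_2,y_3,y_4,z_4\}.
\]
By Lemma~\ref{full} applied to $T_2$, the element $z_2$ is private. Thus $G(C^+)$ is the path $z_2,y_3,y_4,z_4$, and there is a triangle $T_4=\{y_4,z_4,y_5\}$. As $T_2$ and $T_4$ are opposite for $C^+$, the triangle $T_4$ avoids both $T_2$ and $C^-$. It also avoids the private element $z_1$. Hence the ten elements $y_1,\dots,y_5,z_0,\dots,z_4$ are distinct.

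We show that $M/\{z_2,z_3\}\backslash\{y_2,y_3\}$ is simple. If not, then $M$ has a circuit $K$ that avoids $\{y_2,y_3\}$ and has at most two elements outside $\{z_2,z_3\}$. As $z_2$ and $z_3$ are private, $K$ is not a triangle, so it is a $4$-circuit containing both. By orthogonality with $C$ and $C^+$, its other elements are $z_1$ and one of $y_4$ and $z_4$. Then $K\cap C^-=\{z_2\}$, a contradiction.

Now \eqref{min} gives a cocircuit $D$ that avoids $\{z_2,z_3\}$, meets $\{y_2,y_3\}$, and has at most three other elements. By orthogonality with $T_1,\dots,T_4$,
\[
D=\{s,y_2,y_3,y_4,t\},\quad\text{where } s\in\{y_1,z_1\}\text{ and } t\in\{z_4,y_5\}.
\]
If $s=z_1$, take a cocircuit in $(C\cup D)-y_3$. By orthogonality with $T_2$ and then $T_1$, it lies in $\{z_3,y_4,t\}$, a contradiction. Symmetrically, using $C^+$, $T_3$, and $T_4$, we get $t\ne z_4$. Thus $D=\{y_1,\dots,y_5\}$. Take a cocircuit $D'$ in $(C^-\cup D)-y_2$. By orthogonality with $T_1$, it lies in $\{z_0,z_2,y_3,y_4,y_5\}$. Finally, take a cocircuit in $(C^+\cup D')-y_3$. By orthogonality with $T_2$ and $T_3$, it lies in $\{z_0,z_4,y_5\}$, a contradiction.
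\end{proof}

\begin{lemma}\label{private}
Every element of $R$ is private.
\end{lemma}

\begin{proof}
Suppose that a triangle $T$ contains a shared element. Each element of $T$ is in a $4$-cocircuit, so we can write $T=\{e,a,a'\}$, where $\{e,a\}$ and $\{e,a'\}$ lie in $4$-cocircuits $C$ and $C'$, respectively. By Lemma~\ref{path}, $e$ is shared, and hence so are all elements of $C\cup C'$. Let $G(C)$ be the cycle $e,a,c,b$. Let $U=\{e,b,b'\}$, $V$, and $W$ be the triangles containing $\{e,b\}$, $\{a,c\}$, and $\{b,c\}$, respectively. By Lemma~\ref{opp}, $T\cap W=\emptyset=U\cap V$, and $C'$ avoids $W$. Hence $b'\in C'$. By Lemma~\ref{full} applied to $T$ and $U$, neither $\{a,a'\}$ nor $\{b,b'\}$ lies in a $4$-cocircuit.

Since $M/e\backslash\{a,b\}$ is simple, \eqref{min} gives a cocircuit $D$ that avoids $e$, meets $\{a,b\}$, and has at most three other elements. By orthogonality, $D$ contains $\{a,a'\}$ or $\{b,b'\}$. Thus $|D|=5$, and $D$ contains both pairs. By orthogonality again, its fifth element is in both $V$ and $W$, so it is $c$. Now $(C\cup D)-c$ contains a cocircuit. By orthogonality with $V$ and $W$, this cocircuit lies in $\{e,a',b'\}$, a contradiction.
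\end{proof}

\section{Proof of the Main Theorem}\label{final}

It remains to show that the elements of $R$ cannot all be private.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be the minimal counterexample fixed in Section~2. By Lemmas~\ref{rest} and \ref{private}, $R$ contains a triangle $T=\{t_1,t_2,t_3\}$ that is a flat and whose elements are all private. By Lemma~\ref{basic}(ii), for each $i$, some $4$-cocircuit $C_i$ meets $T$ in $T-t_i$.

The contraction $M/T$ is loopless but is not simple, so it has a parallel pair $\{u,v\}$. For each $j$, the set $(T-t_j)\cup\{u,v\}$ is dependent in $M$ and contains no triangle, so it is a circuit. When $i\ne j$, the cocircuit $C_i$ meets $T-t_j$ in a single element. By orthogonality, each $C_i$ therefore contains $u$ or $v$. Thus we may assume that $u\in C_1\cap C_2$.

Let $U$ be a triangle containing $u$. The elements of $T$ are private, so $U$ avoids $T$. Hence $T$ and $U$ are opposite for $C_1$, and $C_2$ meets both. This contradicts Lemma~\ref{opp} and proves the theorem.
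\end{proof}

\begin{thebibliography}{9}

\bibitem{FW}
G.~Fijav\v{z} and D.~R. Wood, Graph minors and minimum degree, \emph{Electron. J. Combin.} \textbf{17} (2010), R151.

\bibitem{HJ}
R.~Halin and H.~A. Jung, \"Uber Minimalstrukturen von Graphen, insbesondere von $n$-fach zusammenh\"angenden Graphen, \emph{Math. Ann.} \textbf{152} (1963), 75--94.

\bibitem{MO}
M.~Mizell and J.~Oxley, Unavoidable minors of matroids with minimum cocircuit size four, \emph{Electron. J. Combin.}, accepted 2026; arXiv:2507.09015. Result numbers refer to the July 2025 arXiv version.

\bibitem{Ox}
J.~Oxley, \emph{Matroid Theory}, Second edition, Oxford University Press, New York, 2011.

\bibitem{Sey}
P.~D. Seymour, Recognizing graphic matroids, \emph{Combinatorica} \textbf{1} (1981), 75--78.

\bibitem{Tut}
W.~T. Tutte, Menger's theorem for matroids, \emph{J. Res. Nat. Bur. Standards Sect. B} \textbf{69B} (1965), 49--53.

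\end{thebibliography}

\end{document}
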